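\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}
\setlist[enumerate]{noitemsep}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\artanh}{artanh}

\title{Sampling the Potts model on high-girth expanders\\ throughout the ordered phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix a degree $d\ge3$, a real cluster weight $q>2$, a constant $b>0$, and any $p$ above the order--disorder threshold $p_c(q,d)$ of the random-cluster model. We prove that there is a constant $C$ with the following property. On every $d$-regular $n$-vertex graph with edge expansion at least $b$ and girth at least $C\log\log n$, the random-cluster dynamics started with all edges open is close to equilibrium after $O(n\log^Cn)$ updates. For all integers $q,d\ge 3$, this gives a near-linear-time sampler for the ferromagnetic Potts model on these graphs at every temperature below the threshold, where the problem is \#BIS-hard on general graphs of maximum degree $d$. Earlier samplers for deterministic expanders needed many colours or a sufficiently low temperature. We also show that a typical configuration has one giant cluster, with the density predicted by the wired tree, and that all its other clusters have order $O(\log n)$.
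\end{abstract}

\section{Introduction}
Let $G=(V,E)$ be a finite graph, let $q\ge1$ and $p\in(0,1)$, and put $w=p/(1-p)$. The \emph{random-cluster measure} gives each $A\subseteq E$ the probability
\[
\pi(A)=w^{|A|}q^{\cl(A)}/Z,
\]
where $\cl(A)$ is the number of components, or \emph{clusters}, of $(V,A)$. The edges of $A$ are called \emph{open}. For $q=1$ this is bond percolation. For integer $q$, giving the clusters independent uniform colours from $[q]$ produces the ferromagnetic Potts model at inverse temperature $\log(1+w)$. See \cite{Gri} for background.

In the \emph{random-cluster dynamics}, each edge is resampled at rate one from its conditional law under $\pi$. It thus becomes open with probability $p$ if its endpoints are joined by the other open edges, and with probability $\hat p=w/(q+w)$ otherwise.

For $q>2$, the model on locally tree-like $d$-regular graphs has a discontinuous phase transition \cite{BBC,GSVY} at
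\begin{equation}\label{eq:wc}
w_c=\frac{q-2}{(q-1)^{1-2/d}-1}-1,\qquad p_c=\frac{w_c}{1+w_c}.
\end{equation}
This point also matters computationally. Galanis, \v{S}tefankovi\v{c}, Vigoda and Yang \cite{GSVY} proved that, for integer $q\ge3$ and every $p>p_c$, approximating $Z$ on graphs of maximum degree $d$ is \#BIS-hard. One would like to know which properties of $G$ make the ordered phase $p>p_c$ tractable.

Much is known for \emph{random} $d$-regular graphs. There the dynamics mixes rapidly in the tree uniqueness regime \cite{BG21}, but needs exponential time from a worst-case start in an interval around $p_c$ \cite{COG}. Following Gheissari and Sinclair \cite{GhS}, one therefore starts it from an extreme configuration. Galanis, Goldberg and Smolarova \cite{GGS} showed that this works for all $p>p_c$ when $q\ge(5d)^5$ is an integer. Very recently, Galanis and \v{S}tefankovi\v{c} \cite{GaS} developed a general approach to low-temperature sampling from extreme starts on random regular graphs. Above the larger threshold $p_s=q/(q+d-2)$, at which $\hat p=1/(d-1)$, any start will do. This was shown by Blanca, Gheissari, Park and Zhang \cite{BGPZ} for $q\ge C\log d$, and by Li \cite{Li} for all $q>2$.

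For \emph{deterministic} graphs the results have been perturbative. Jenssen, Keevash and Perkins \cite{JKP} treated expanders at sufficiently low temperatures. For tree-like and high-girth graphs at such temperatures, see Blanca and Gheissari \cite{BG24} and Narang \cite{Nar}. Helmuth, Jenssen and Perkins \cite{HJP} covered all temperatures on very good expanders when $d\ge5$ and $q\ge d^{\Omega(d)}$, and Carlson et al.\ \cite{Car} weakened the assumptions on $q$ and on the expansion for large $d$. For general $q$, the free energy \cite{BBC} and the local weak limit \cite{BDS,DZ} are understood. These describe a typical vertex, however, and leave room for exceptional regions of size $o(n)$. To our knowledge, it has remained open whether one can sample efficiently throughout the ordered phase on high-girth expanders, even for three colours on the Ramanujan graphs of \cite{LPS}.

For percolation, Diskin and Krivelevich \cite{DK}, building on \cite{AKS,KLS}, found a deterministic substitute for the randomness of the graph. Sparsity of sets of polylogarithmic size creates a gap in the cluster sizes and puts a large cluster near every vertex. Mild global expansion then lets sprinkling merge the large clusters. We use their idea to solve the sampling problem.

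\begin{theorem}\label{th:main}
Let $d\ge3$ be an integer, and let $q>2$, $p\in(p_c,1)$ and $b>0$ be real constants. There are constants $C$ and $n_0$ with the following property. Suppose that $G$ is $d$-regular on $n\ge n_0$ vertices, and that
\begin{enumerate}[(P\arabic*)]
\item $e(U,V\setminus U)\ge b|U|$ whenever $|U|\le n/2$; \label{p:exp}
\item the girth of $G$ is at least $C\log\log n$. \label{p:girth}
\end{enumerate}
Then the random-cluster dynamics $(X_t)$ with $X_0=E$ satisfies
\[
\|\Prob[X_t\in\cdot\,]-\pi\|_{\mathrm{TV}}\le n^{-\log n}\qquad\text{for all }t\ge\log^Cn.
\]
\end{theorem}

Each update needs one connectivity query, which takes polylogarithmic amortised time \cite{HLT}. Theorem~\ref{th:main} therefore gives a sampler for $\pi$, and for the Potts model when $q$ is an integer, with expected running time $n\log^{O(1)}n$. It applies to the explicit Ramanujan graphs of \cite{LPS,Mor}, whose girth is logarithmic. The constant $b$ may be arbitrarily small.

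The proof also determines the cluster structure. Define
\begin{equation}\label{eq:F}
F(h)=\log\frac{(1+w)e^h+q-1}{e^h+w+q-1},
\end{equation}
let $h_*=h_*(w)$ be the largest solution of $h=(d-1)F(h)$, and set
\[
y=\frac{e^{dh_*/(d-1)}-1}{e^{dh_*/(d-1)}+q-1}.
\]
This is the probability that the root of the wired $d$-regular tree lies in an infinite cluster.

\begin{theorem}\label{th:comp}
Let $d,q,p,b$ be as in Theorem~\ref{th:main}, and let $\alpha>0$. There are $C$ and $n_0$ such that the following holds for every $d$-regular graph on $n\ge n_0$ vertices satisfying \ref{p:exp} and \ref{p:girth}. With $\pi$-probability at least $1-\alpha$, the order of the largest cluster is within $\alpha n$ of $yn$, and every other cluster has order at most $C\log n$.
\end{theorem}

The main obstacle is that, for $p_c<p\le p_s$, the usual comparison of $\pi$ with $\hat p$-percolation gives no supercritical process to explore. Local information cannot replace it, since the disordered state is locally stable when $p<p_s$. We prove instead that \emph{every} edge set is exponentially less likely to be closed under $\pi$ than under $\hat p$-percolation. To do so, we slightly weaken the edges of a worst set $T$. By extremality, the desired estimate then holds outside $T$. This is enough to run the argument of \cite{DK}, which shows that few clusters near $T$ contain cycles. The model is consequently close, near $T$, to an Ising model in a positive field, and this forces $T$ to have bounded size.

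The Ising model in question is the rank-two approximation of Bencs, Borb\'enyi and Csikv\'ari \cite{BBC}, which was also used in \cite{CH,DZ}. Those works compare the two models with an error $e^{o(n)}$. The new point here is to reduce the error to $e^{o(|T|)+O(1)}$. Our passage from equilibrium estimates to mixing adapts the censoring recursion of Mossel and Sly \cite{MS}, a route raised in \cite{BGPZ}; compare also \cite{GaS,Li}.

Section~\ref{s:prelim} collects notation, the Ising representation and several auxiliary lemmas. Both theorems are proved in Section~\ref{s:proof}. Section~\ref{s:discuss} lists some remaining questions.

\section{Preliminaries}\label{s:prelim}
We write $g$ for the girth of $G$ and $B(v,r)$ for the ball of radius $r$ about $v$. For $U\subseteq V$, let $E(U)$ be the set of edges inside $U$, and let $U^+$ be $U$ together with its neighbours. For $T\subseteq E$, let $V(T)$ be the set of endpoints of $T$. The cycle rank of $A$ is $\cyc(A)=|A|-n+\cl(A)$. Logarithms are natural, and inessential rounding is omitted.

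We allow edge-dependent weights $\mathbf w=(w_e)$, and denote the partition function by $Z(\mathbf w)$. The following facts are standard \cite{Gri}. Random-cluster measures with $q\ge1$ are positively associated. They increase stochastically when weights are increased or vertices are identified (\emph{wired}). The dynamics can be coupled monotonically in both the starting state and the wiring. Opening an edge $e$ multiplies the weight of a configuration by at most $w_e$. Hence, for every event $\mathcal E$ and every $S\subseteq E$,
\begin{equation}\label{eq:energy}
\pi[A\setminus S\in\mathcal E]\le(1+w)^{|S|}\pi[\mathcal E].
\end{equation}

\subsection{An Ising model and the tree recursion}\label{s:ising}
The following model comes from \cite{BBC}. Consider pairs $(\sigma,A)$, where $\sigma\in\{+,-\}^V$ is constant on the clusters of $A$. Give weight $q-1$ to each minus vertex, weight $w_e$ to each open plus edge, and weight $w_e/(q-1)$ to each open minus edge. Let $\rho$ be the probability measure proportional to the product of these weights. Summing over $\sigma$ shows that the random-cluster measure with weights $\mathbf w$ is proportional to $\rho(A)\tau(A)$, where
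\begin{equation}\label{eq:tau}
\tau(A)=\prod_{\text{clusters }Q}\frac{q}{1+(q-1)^{|Q|-|A\cap E(Q)|}}.
\end{equation}
Since $q>2$, every factor lies in $[1,q]$. A cluster that is a tree contributes the factor $1$.

Given $\sigma$, the edges are independent under $\rho$. An edge is open with probability $w_e/(1+w_e)$ if both ends are plus, with probability $w_e/(q-1+w_e)$ if both are minus, and never otherwise. The law of $\sigma$ is the Ising measure proportional to $\exp\{\sum_{uv\in E}J_{uv}\sigma_u\sigma_v+\sum_vH_v\sigma_v\}$, where
\[
e^{4J_e}=(1+w_e)\Big(1+\frac{w_e}{q-1}\Big),\qquad
e^{4I_e}=\frac{1+w_e}{1+w_e/(q-1)},\qquad
H_v=\sum_{e\ni v}I_e-\tfrac12\log(q-1).
\]
These quantities increase with the weights. For constant weights on a $d$-regular graph we denote them by $J(w)$, $I(w)$ and $H(w)$. Solving $H(w)=0$ gives \eqref{eq:wc}, so
\[
H(w)>0\quad\text{if and only if}\quad w>w_c.
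\]

For an edge $e=uv$, let $B_e(R)$ be the subgraph induced by the vertices within distance $R$ of $e$. If $2R+2<g$, it consists of $e$ and two complete $(d-1)$-ary trees of height $R$, rooted at $u$ and $v$. Heights are measured from the leaves. For a set $W$ of leaves, define the \emph{messages} $h_x(W)$ by putting $h_x=\infty$ on $W$, $h_x=0$ on the other leaves, and
\[
h_x=\sum_{x'\text{ child of }x}F(h_{x'})
\]
elsewhere. Here $F(0)=0$ and $F(\infty)=\log(1+w)$. Messages are non-negative and increase with both $W$ and $w$.

On this tree, the random-cluster measure with $W$ wired is the edge marginal of $\rho$ with $W$ fixed to plus. In the subtree of $x$, the odds that $x$ is plus are $e^{h_x}/(q-1)$. It follows that $e$ is open with probability $M(h_u,h_v)$, where
\begin{equation}\label{eq:M}
\frac{M(h,h')}{1-M(h,h')}=\frac{w(e^{h+h'}+q-1)}{(e^h+q-1)(e^{h'}+q-1)}
=\frac wq\big(1+(q-1)\phi(h)\phi(h')\big),\qquad \phi(h)=\frac{e^h-1}{e^h+q-1}.
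\end{equation}
Likewise, $u$ is joined to $W$ with probability $\phi(h_u+F(h_v))$. The function $M$ is $1$-Lipschitz in each variable, and is strictly increasing in each when both are positive. Put $\mu_*(w)=M(h_*,h_*)$.

\begin{lemma}\label{l:tree}
Let $w>w_c$ and $\theta=\tanh J(w)<1$. Then $0<F'\le\theta$, $h_*>0$, $(d-1)F'(h_*)<1$ and $\mu_*(w)>\hat p$. Both $h_*$ and $\mu_*$ are continuous in $w$. Moreover, as $R\to\infty$:
\begin{enumerate}[(a)]
\item the message $\bar h_R$ at height $R$, with all leaves wired, tends to $h_*$;
\item in the Ising model on the tree $B_e(R)$ with coupling $J(w)$, field $H(w)$ and free boundary,
\[
\frac{w}{1+w}\Prob[\sigma_u=\sigma_v=+]+\frac{w}{q-1+w}\Prob[\sigma_u=\sigma_v=-]\longrightarrow\mu_*(w).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Substitute $z=h/2+I-\frac12\log(q-1)$. Then $F(h)=2I+2\artanh(\theta\tanh z)$, which gives $0<F'\le\theta$. The map $h\mapsto(d-1)F(h)$ becomes the Ising recursion
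\[
z\mapsto H+(d-1)\artanh(\theta\tanh z).
\]
On $[0,\infty)$ this map is bounded, increasing and strictly concave, and it is positive at $0$. It thus has exactly one positive fixed point. This point has derivative less than one, depends continuously on $w$, and attracts all of $[0,\infty]$. It corresponds to $h_*$. Since $e^{4I}<q-1$, the value $h=0$ corresponds to a negative $z$. Hence $h_*>0$, and \eqref{eq:M} gives $\mu_*>\hat p$. Starting the recursion from $z=\infty$ gives (a), and starting it from $z=H$ gives (b).
\end{proof}

\subsection{Auxiliary lemmas}
We use two known monotonicity results. The first is a consequence of the Griffiths--Kelly--Sherman inequalities (see \cite[Chapter 3]{FV}).

\begin{lemma}\label{l:griffiths}
In an Ising model with non-negative couplings and fields, $\E\sigma_u$ and $\E\sigma_u\sigma_v$ are non-decreasing in every coupling and every field. In particular, they do not decrease when spins are tied together or fixed to plus.
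\end{lemma}

The second is the censoring inequality of Peres and Winkler \cite{PW}, which holds for every monotone system.

\begin{lemma}\label{l:censor}
Start with all edges open and apply random-cluster updates along a fixed sequence of edges. The result is stochastically dominated by the result of updating along any subsequence.
\end{lemma}

For a non-empty decreasing event $\mathcal E$, let $\dist(A,\mathcal E)$ be the least number of edges whose deletion puts $A$ in $\mathcal E$. The next inequality is due to Grimmett and Piza \cite{GP}.

\begin{lemma}\label{l:GP}
If $w_-<w$, then $\pi_w[\mathcal E]\le\exp\{-\log(w/w_-)\,\E_{w_-}\dist(A,\mathcal E)\}$.
\end{lemma}
\begin{proof}
The derivative of $\log\pi_w[\mathcal E]$ with respect to $\log w$ is $\E_w[|A|\mid\mathcal E]-\E_w|A|$. By positive association, we can couple $A\sim\pi_w$ with $A'\sim\pi_w[\,\cdot\mid\mathcal E]$ so that $A'\subseteq A$. The derivative is therefore at most $-\E_w\dist(A,\mathcal E)$. Now integrate, using that $\dist(A,\mathcal E)$ is increasing in $A$.
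\end{proof}

A crude mixing bound on trees will suffice. It follows from the canonical-path argument of Ge and \v{S}tefankovi\v{c} \cite{GeS}.

\begin{lemma}\label{l:local}
Let $R\ge1$ and $0<\zeta<1$. On the tree $B_e(R)$ with any one set of leaves wired, the dynamics from any start is within total variation distance $\zeta$ of equilibrium after time $e^{O(R)}\log(2/\zeta)$.
\end{lemma}
\begin{proof}
List the edges in depth-first order. An initial segment $P$ of the list shares at most $R+3$ vertices with the remaining edges, counting the wired vertex. Thus, in the wired graph,
\[
0\le\cyc(A)-\cyc(A\cap P)-\cyc(A\setminus P)\le R+3.
\]
The weight of $A$ is proportional to $(w/q)^{|A|}q^{\cyc(A)}$. So exchanging the restrictions to $P$ of two configurations changes the product of their probabilities by a factor of at most $q^{2R+6}$.

Join each pair of configurations by changing edges in the listed order. A transition on this path, together with the complementary hybrid configuration, determines the pair. The paths have length $e^{O(R)}$, and all transition rates are at least $\min\{\hat p,1-p\}$. The canonical-path bound \cite[Chapter 13]{LP} gives relaxation time $e^{O(R)}$. The claim follows, since every configuration has probability at least $\exp\{-e^{O(R)}\}$.
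\end{proof}

Lastly, large girth makes small sets sparse.

\begin{lemma}\label{l:sparse}
Let $a$ be fixed and suppose that $g/\log\log n\to\infty$. Uniformly over connected subgraphs of $G$ with $m\le2\log^an$ vertices, the cycle rank is $o(m)$.
\end{lemma}
\begin{proof}
We may assume that the subgraph contains a cycle. Then $m\ge g$ and its average degree $\bar d$ is at least $2$. The Moore bound of Alon, Hoory and Linial \cite{AHL} gives $m\ge(\bar d-1)^{\lfloor(g-1)/2\rfloor}$. Hence $\bar d=2+o(1)$, and the cycle rank is $o(m)+1=o(m)$.
\end{proof}

\section{Proofs of Theorems \ref{th:main} and \ref{th:comp}}\label{s:proof}
We work with a sequence of $d$-regular graphs satisfying \ref{p:exp}, for which $n\to\infty$ and $g/\log\log n\to\infty$. The constants in our conclusions will not depend on the sequence. This suffices: if no constant in \ref{p:girth} worked, the counterexamples would form such a sequence. We always take $n$ to be large.

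The proof has three stages. First we assume an estimate on closed edge sets outside an exceptional set $T$, and carry out the gap, spreading and merging steps of \cite{DK} (Lemmas~\ref{l:gap}--\ref{l:merge}). Next we use these steps to prove the estimate itself, with $T=\varnothing$ (Lemmas~\ref{l:cyclic}--\ref{l:surplus}). Finally we show that every ball of radius $O(\log\log n)$ typically receives a good boundary condition, and that disagreements then contract (Lemmas~\ref{l:messages}--\ref{l:contract}).

Let $\nu$ be a random-cluster measure on $G$ with weights in $[w_c,w]$, and let $\kappa>0$ and $K\ge1$ be constants. We say that $\nu$ has a \emph{$(\kappa,K)$-surplus outside $T\subseteq E$} if
\begin{equation}\label{eq:surplus}
\nu[A\cap S=\varnothing]\le Ke^{-\kappa|S\setminus T|}\prod_{e\in S}\frac{q}{q+w_e}\qquad\text{for all }S\subseteq E.
\end{equation}
In the next three lemmas we assume \eqref{eq:surplus} and let $A\sim\nu$.

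To prepare for sprinkling, put $s=\min\{1/2,\kappa/(8wd)\}$, and obtain $A_1$ by deleting each edge of $A$ independently with probability $s$. Given $A_1$ and the states in $A$ of all other edges, an edge lies in $A$ with probability at least $s'=sw_c/(q+sw_c)$. So, given $A_1$, the set $A$ dominates $s'$-percolation.

A \emph{piece} is a set $Y\subseteq V$ that is connected by $A\cap E(Y)$ and has no edge of $A_1$ leaving it. Clusters of $A$ and clusters of $A_1$ are pieces. A vertex set is \emph{light} if at most half of its vertices lie in $V(T)$, and \emph{heavy} otherwise. Disjoint heavy sets contain at most $4|T|$ vertices in total. We put $k=\log^an$, where $a$ is a constant.

\begin{lemma}\label{l:gap}
Fix $X\subseteq V$ and $m\ge1$. Consider the event that there are disjoint light pieces, each meeting $X$ and of order at most $2k$, whose union contains $X$ and has at least $m$ vertices. Its probability is at most $Ke^{-\kappa m/4}$.
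\end{lemma}
\begin{proof}
Fix a candidate family $Y_1,\dots,Y_j$ with union $Y$, and let $S$ be the set of edges meeting $Y$. Fix also a set $A_0\subseteq\bigcup_iE(Y_i)$ that connects each $Y_i$. We bound the probability that the $Y_i$ are pieces and that $A\cap\bigcup_iE(Y_i)=A_0$. Every other open edge of $S$ must have been deleted when forming $A_1$. Summing over the set of these edges, we get the bound
\[
(1+sw)^{d|Y|}\,\nu[A\cap S=A_0]\le e^{\kappa|Y|/8}\,\nu[A\cap S=A_0].
\]
Let $\hat\nu$ be independent percolation with edge probabilities $w_e/(q+w_e)$. Since $Y$ is light, $|S\setminus T|\ge|Y|/2$. By Lemma~\ref{l:sparse}, $q^{\cyc(A_0)}\le e^{\kappa|Y|/8}$. Thus \eqref{eq:surplus} gives
\[
\nu[A\cap S=A_0]=\nu[A\cap S=\varnothing]\,q^{\cyc(A_0)}\prod_{e\in A_0}\frac{w_e}{q}
\le Ke^{-3\kappa|Y|/8}\,\hat\nu[A\cap S=A_0].
\]
The event $\{A\cap S=A_0\}$ specifies the clusters meeting $X$, together with their edges. These events are therefore disjoint for different candidates, and their $\hat\nu$-probabilities sum to at most one.
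\end{proof}

Call a cluster \emph{big} if its order is at least $k$. Let $r=\lfloor c_1\log k\rfloor$, where $c_1\in(0,1)$ is independent of $a$ and so small that
\begin{equation}\label{eq:r}
d^{r+1}\le k^{1/4}\qquad\text{and}\qquad\frac{b\,(s')^{2r+1}}{2d^{2r+3}}\ge k^{-1/4}.
\end{equation}
Put $c=c_1/4$, so that $2^r\ge k^{2c}$. From now on we assume that $a\ge3/c$. Let $O$ be the set of vertices at distance more than $r$ from every big cluster of $A_1$.

\begin{lemma}\label{l:spread}
With probability at least $1-nKe^{-\kappa2^r/4}$, we have $|O|\le4|T|k^{1/4}$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{l:gap} to each ball $X=B(v,r)$, with $m=2^r$. With the stated probability, every such ball meets a cluster of $A_1$ that is big or heavy. Every vertex of $O$ is then within distance $r$ of one of the at most $4|T|$ vertices in heavy clusters. Now use \eqref{eq:r}.
\end{proof}

The next lemma is the sprinkling argument of \cite{AKS,DK}, with an allowance for $T$.

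\begin{lemma}\label{l:merge}
With probability at least $1-e^{-k^c}$, the configuration $A$ has at most $1+|T|/\sqrt k$ big clusters.
\end{lemma}
\begin{proof}
First consider the big clusters of $A$ that contain no big cluster of $A_1$. Inside such a cluster, we can join clusters of $A_1$ one at a time to obtain a piece of order in $[k,2k]$. By Lemma~\ref{l:gap},  with probability at least $1-nKe^{-\kappa k/4}$ all pieces of this order are heavy. There are then at most $4|T|/k$ clusters of this first kind.

Now condition on $A_1$. Assign each vertex outside $O$ to a nearest big cluster of $A_1$. This partitions $V\setminus O$ into \emph{cells}, each of order at least $k$. Let $D$ be a non-empty union of cells with
\begin{equation}\label{eq:D}
|D|\le n/2\qquad\text{and}\qquad e(D,O)\le b|D|/2.
\end{equation}
By \ref{p:exp}, at least $b|D|/2$ edges join $D$ to other cells. We can greedily select $b|D|/(2d^{2r+3})$ of them at mutual distances greater than $2r$. These extend to disjoint paths of length at most $2r+1$, each joining a big cluster of $A_1$ in $D$ to one outside $D$. By \eqref{eq:r}, the probability that none of the paths lies in $A$ is at most $\exp\{-|D|k^{-1/4}\}$. The probability that this happens for some $D$ is at most
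\[
\sum_{j\ge1}n^j\exp\{-jk^{3/4}\}\le e^{-\sqrt k}.
\]

Suppose that it happens for no $D$. For each remaining big cluster of $A$, take the union of the cells of the big clusters of $A_1$ that it contains. These unions are disjoint, and each violates \eqref{eq:D}. At most one of them has more than $n/2$ vertices. Each of the others sends at least $bk/2$ edges to $O$. By Lemma~\ref{l:spread}, the total number of big clusters is therefore at most
\[
\frac{4|T|}{k}+1+\frac{2d|O|}{bk}\le1+\frac{|T|}{\sqrt k}.
\]
The three failure probabilities sum to at most $e^{-k^c}$.
\end{proof}

By \eqref{eq:tau}, the random-cluster and Ising models differ only through clusters that contain cycles. Let $N(Y)$ be the number of such clusters of $A$ that meet $Y$. Say that $Y$ is \emph{rooted at $U$} if $U\subseteq Y$ and every component of $G[Y]$ meets $U$.

\begin{lemma}\label{l:cyclic}
Suppose that $\nu$ has a $(\kappa,1)$-surplus outside $T$. Let $U\subseteq V$, and let $\eta>0$ be a constant. There is a random variable $\Delta\ge0$ with $\E\Delta\le3+\eta|T|$ such that $N(Y)\le\eta|Y|+\Delta$ for every $Y$ rooted at $U$.
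\end{lemma}
\begin{proof}
A cluster containing a cycle has at least $g$ vertices, so at most $4|T|/g$ such clusters are heavy. By Lemma~\ref{l:merge}, the expected number of big clusters is at most $2+|T|/\sqrt k$.

Let $N'(Y)$ count the light clusters of order in $[g,k)$ that meet $Y$. A rooted set can be reconstructed by exploring it from $U$ and recording, at each of its vertices, which neighbours belong to it. There are thus at most $2^{dj/\eta}$ rooted sets of order at most $j/\eta$. Each has at most $2^{j/\eta}$ subsets. Apply Lemma~\ref{l:gap} to a subset containing one vertex from each counted cluster. For $j\ge1$ this gives
\[
\Prob[\text{some rooted }Y\text{ has }N'(Y)=j\ge\eta|Y|]\le2^{(d+1)j/\eta}e^{-\kappa gj/4}\le4^{-j}.
\]
Hence $\max_Y(N'(Y)-\eta|Y|)_+$ has expectation at most one. Let $\Delta$ be the sum of this maximum and the two earlier counts.
\end{proof}

We can now compare the two models in a neighbourhood of $T$.

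\begin{lemma}\label{l:compare}
Let $w'>w_c$ and $\delta,\varepsilon,\kappa>0$ be constants. Suppose that $\nu$ has weights in $[w'e^\delta,w]$ and a $(\kappa,1)$-surplus outside $T$. Then
\[
\E_\nu|A\cap T|\ge(\mu_*(w')-\varepsilon)|T|-\frac{6\log q}{\delta}.
\]
\end{lemma}
\begin{proof}
Choose a constant radius $L$ at which the expression in Lemma~\ref{l:tree}(b), for the weight $w'$, is at least $\mu_*(w')-\varepsilon/2$. Let $U$ be the set of vertices within distance $L$ of $V(T)$. Then $|U|\le2d^{L+1}|T|$.

Take $\rho$ with the same weights as $\nu$, and enlarge it as follows. Given $(\sigma,A)$, put each edge $e\notin E(U)$ whose ends have equal spins into a set $\omega$ with probability $1-e^{-2J_e}$. Also \emph{mark} each plus vertex $v\notin U$ with probability $1-e^{-2H_v}$. All these choices are independent. This is the Edwards--Sokal expansion of the Ising factors outside $U$. In the joint weight of $\sigma$, $\omega$ and the marks, those factors depend on $\sigma$ only through two constraints: $\sigma$ is constant on the clusters of $\omega$, and marked vertices are plus.

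Extend $\nu$ to the enlarged space by giving it density proportional to $\tau(A)$ with respect to $\rho$. Let $X$ be the union of $U$ with all clusters of $\omega$ that meet $U$ and contain no mark. Put $N=N(X^+)$.

We will use the following observation twice. Let $Y\subseteq V$, and let $\mathcal C$ be a set of outcomes on which $A$ is fixed on all edges not meeting $Y$. A cluster of $A$ that avoids $Y^+$ is then present, with the same edges, in every outcome in $\mathcal C$. By \eqref{eq:tau}, we have $\tau(A)q^{-N(Y^+)}\le\min_{\mathcal C}\tau$ on $\mathcal C$. So every non-negative random variable $\Phi$ satisfies
\begin{equation}\label{eq:transfer}
\E_\nu\big[q^{-N(Y^+)}\Phi\mid\mathcal C\big]\le\E_\rho[\Phi\mid\mathcal C].
\end{equation}

\emph{Step 1: the density on $T$.} Partition the outcomes according to $\omega$, the marks, the spins outside $X$, and the restriction of $A$ to the edges not meeting $X$. The set $X$ is constant on each class $\mathcal C$.

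For $0\le t\le\delta$, tilt $\rho[\,\cdot\mid\mathcal C]$ by $e^{-t|A\cap T|}$. This multiplies the weights on $T\subseteq E(U)$ by $e^{-t}$, so all weights remain at least $w'$. Under the tilted measure, the spins on $U$ form an Ising model on $G[U]$ with couplings at least $J(w')$ and fields at least $H(w')>0$. Some spins are tied together, and some are fixed to plus.

Put $p_+=w'/(1+w')$ and $p_-=w'/(q-1+w')$. An edge $uv\in T$ is open with probability at least
\[
p_+\Prob[\sigma_u=\sigma_v=+]+p_-\Prob[\sigma_u=\sigma_v=-]
=\frac{p_++p_-}{4}(1+\E\sigma_u\sigma_v)+\frac{p_+-p_-}{4}(\E\sigma_u+\E\sigma_v).
\]
Since $p_+\ge p_-$, Lemma~\ref{l:griffiths} bounds this below by its value in the free model on $B_{uv}(L)$ with parameters $J(w')$ and $H(w')$. That value is at least $\mu_*(w')-\varepsilon/2$. Integrating over $t$ gives
\[
\E_\rho\big[e^{-\delta|A\cap T|}\mid\mathcal C\big]\le e^{-\delta(\mu_*(w')-\varepsilon/2)|T|}.
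\]
By \eqref{eq:transfer} and Jensen's inequality,
\begin{equation}\label{eq:step1}
\E_\nu|A\cap T|\ge(\mu_*(w')-\varepsilon/2)|T|-\frac{\log q}{\delta}\,\E_\nu N.
\end{equation}

\emph{Step 2: the size of $X$.} Fix $U_0\subseteq U$, and let $\mathcal E$ be the event that $U_0$ is exactly the set of vertices of $U$ in unmarked clusters of $\omega$. Let $Y$ be the union of $U$ with the clusters of $\omega$ that meet $U_0$. Thus $Y$ is determined by $\omega$, and $X=Y$ on $\mathcal E$.

Partition the outcomes according to $\omega$, the marks and spins outside $Y$, and the restriction of $A$ to the edges not meeting $Y$. Consider a class $\mathcal C$ that meets $\mathcal E$. Every cluster of $\omega$ meeting $U\setminus U_0$ has a mark outside $Y$, so the all-plus assignment on $Y$ is permitted in $\mathcal C$. There are at most $2^{|U|}$ permitted assignments, since the spins on $U$ determine those on $Y$. The all-plus assignment maximises the Ising weight on $G[U]$. For this assignment, summing over the marks in $Y\setminus U$ multiplies the weight of having no marks by $\prod_{v\in Y\setminus U}e^{2H_v}$. On $\mathcal E$ there are no marks in $Y\setminus U$, and therefore
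\[
\rho[\mathcal E\mid\mathcal C]\le2^{|U|}e^{-2H(w')|Y\setminus U|}.
\]
Apply \eqref{eq:transfer}, average over the classes, and sum over $U_0$. This gives $\E_\nu[q^{-N}e^{2H(w')|X\setminus U|}]\le4^{|U|}$. By Jensen's inequality,
\begin{equation}\label{eq:step2}
2H(w')\,\E_\nu|X\setminus U|\le|U|\log4+\log q\cdot\E_\nu N.
\end{equation}

\emph{Step 3: the bound on $N$.} The set $X^+$ is rooted at $U$ and has at most $(d+1)|X|$ vertices. Lemma~\ref{l:cyclic} and \eqref{eq:step2} give
\[
\E_\nu N\le\eta(d+1)\E_\nu|X|+3+\eta|T|\le C_1\eta\,(|T|+\E_\nu N)+3,
\]
where $C_1$ does not depend on $\eta$. Choose $\eta$ with $C_1\eta\le\min\{1/2,\delta\varepsilon/(4\log q)\}$. Then $\E_\nu N\le6+\delta\varepsilon|T|/(2\log q)$. Substituting this into \eqref{eq:step1} proves the lemma.
\end{proof}

An extremal choice of $T$ now supplies the hypothesis that we have been assuming.

\begin{lemma}\label{l:surplus}
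Let $w>w_c$.
\begin{enumerate}[(a)]
\item There are constants $\kappa,K$ such that $\pi$ has a $(\kappa,K)$-surplus outside $\varnothing$.
\item For each fixed $\varepsilon>0$, only $O(1)$ edges $e$ satisfy $\pi[e\in A]<\mu_*(w)-2\varepsilon$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{l:tree}, we may assume that $\mu=\mu_*(w)-\varepsilon$ exceeds $\hat p$. Choose $\delta>0$ so that $w'=we^{-2\delta}$ satisfies $w'>w_c$ and $\mu_*(w')\ge\mu+2\varepsilon/3$. Put $\kappa=\delta(\mu-\hat p)$. For $T\subseteq E$, let $\mathbf w^T$ equal $we^{-\delta}$ on $T$ and $w$ elsewhere, and let $\nu_T$ be the corresponding measure.

We first claim that $\nu_T$ has a $(\kappa,K)$-surplus outside $T$ whenever
\begin{equation}\label{eq:laplace}
Z(\mathbf w^{T\cup S})\le Ke^{-\delta\mu|S|}Z(\mathbf w^T)\qquad\text{for all }S\subseteq E\setminus T.
\end{equation}
Indeed, $\widehat Z(\mathbf w)=Z(\mathbf w)/\prod_e(1+w_e/q)$ is non-decreasing in each $w_e$, because $e$ is open with probability at least $w_e/(q+w_e)$. Given $S\subseteq E$, first multiply the weights on $S\setminus T$ by $e^{-\delta}$. By \eqref{eq:laplace}, this multiplies $\widehat Z$ by at most
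\[
K\Big(e^{-\delta\mu}\,\frac{q+w}{q+we^{-\delta}}\Big)^{|S\setminus T|}\le Ke^{-\kappa|S\setminus T|}.
\]
Then reduce all weights on $S$ to zero, which cannot increase $\widehat Z$. The resulting inequality is \eqref{eq:surplus}.

Now choose $T$ to maximise $Z(\mathbf w^T)e^{\delta\mu|T|}$. Comparison with $T\cup S$ gives \eqref{eq:laplace} with $K=1$, so Lemma~\ref{l:compare} applies to $\nu_T$. Comparison with $\varnothing$ gives
\[
\E_{\nu_T}e^{\delta|A\cap T|}=Z(\mathbf w^\varnothing)/Z(\mathbf w^T)\le e^{\delta\mu|T|}.
\]
Using Jensen's inequality, and then Lemma~\ref{l:compare} with $\varepsilon/3$, we obtain
\[
\mu|T|\ge\E_{\nu_T}|A\cap T|\ge(\mu+\varepsilon/3)|T|-\frac{6\log q}{\delta}.
\]
Thus $e^{\delta|T|}\le K$, where $K=q^{18/\varepsilon}$. Since $Z(\mathbf w^T)\le Z(\mathbf w^\varnothing)$, the maximum is at most $KZ(\mathbf w^\varnothing)$. In other words,
\[
\E_\pi e^{-\delta|A\cap S|}=Z(\mathbf w^S)/Z(\mathbf w^\varnothing)\le Ke^{-\delta\mu|S|}\qquad\text{for all }S\subseteq E.
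\]
This is \eqref{eq:laplace} with $T=\varnothing$, which proves (a). For (b), let $S$ be the set of edges in question. Jensen's inequality gives $\delta\varepsilon|S|\le\log K$.
\end{proof}

We turn to boundary conditions. Put $k_0=\log^3n$ and $\ell=\lfloor g/4\rfloor$, and note that $\ell\le k_0$. By Lemma~\ref{l:tree}, we can fix $\varepsilon\in(0,h_*/2)$ and $\gamma<1$ such that
\begin{equation}\label{eq:gamma}
(d-1)F'\le\gamma\qquad\text{on }[h_*-2\varepsilon,h_*+2\varepsilon].
\end{equation}
Let $B_e=B_e(R)$, where $R=O(\log\log n)$ will be chosen below. The clusters of $A\setminus E(B_e)$ are called \emph{outer clusters}. Given the edges outside $B_e$, the configuration inside follows the random-cluster measure in which leaves of the same outer cluster are wired.

A leaf is \emph{long} if it starts an open path of length $\ell$ that uses no edge of $B_e$. Let $\Lambda_e$ be the set of long leaves. Since $B_e(R+\ell)$ is a tree, such paths from different leaves lie in disjoint subtrees. Any leaf whose outer cluster contains a second leaf is long. We also note that adding or removing one wired leaf changes a message at height $j\ge1$ by at most
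\begin{equation}\label{eq:oneleaf}
\theta^{j-1}\log(1+w).
\end{equation}

\begin{lemma}\label{l:messages}
There is $r_1=O(\log\log n)$, independent of $R$, for which the following has $\pi$-probability at least $1-dn^2e^{-k_0}$. For every edge $e$, every vertex $v$ of height at least $r_1$ in $B_e$ satisfies $h_v(\Lambda_e)\ge h_*-\varepsilon$.
\end{lemma}
\begin{proof}
Fix $e$, and call $v$ \emph{low} if $h_v(\Lambda_e)<h_*-\varepsilon$. By \eqref{eq:gamma}, a low vertex that is not a leaf has a low child. Choose a constant $L$ with $\gamma^L\varepsilon+\theta^Lh_*<\varepsilon$. Then a low vertex of height at least $L$ has at least two low descendants $L$ levels below it. Indeed, raising a single low descendant to $h_*-\varepsilon$ changes $h_v$ by at most $\theta^Lh_*$. If no descendant at that level is low, then $h_v\ge h_*-\gamma^L\varepsilon$.

Choose $w_-\in(w_c,w)$ such that $h_-=h_*(w_-)\ge h_*-\varepsilon/4$. Let $r_0$ be a large constant, and consider a vertex $v$ of height $r_0$, with parent edge $f$. We claim that, apart from $O(1)$ exceptional vertices $v$,
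\begin{equation}\label{eq:half}
\pi_{w_-}[h_v(\Lambda_e)\ge h_*-\varepsilon/2]\ge1/2.
\end{equation}
To prove this, compute messages and $M$ with the weight $w_-$, which can only decrease $h_v$. The boundary condition on $B_f(r_0)$ is dominated by the one that wires all its long leaves. On the side of $v$, these are the leaves of $\Lambda_e$ below $v$. So if \eqref{eq:half} fails, then
\[
\pi_{w_-}[f\in A]\le\tfrac12M(h_--\varepsilon/4,\bar h_{r_0})+\tfrac12M(\bar h_{r_0},\bar h_{r_0}).
\]
By Lemma~\ref{l:tree}(a), for all large $r_0$ the right side is less than $\mu_*(w_-)$ by a fixed positive amount. The claim now follows from Lemma~\ref{l:surplus}(b), applied with the weight $w_-$.

The events that the various vertices of height $r_0$ are low are decreasing and depend on disjoint edge sets. The distance to an intersection of them is thus the sum of the separate distances. Deleting an edge removes at most one leaf from $\Lambda_e$. By \eqref{eq:oneleaf} and \eqref{eq:half}, each non-exceptional vertex contributes at least $\varepsilon\theta^{1-r_0}/(4\log(1+w))$ to the expected distance under $\pi_{w_-}$. Take $r_0$ large enough. Lemma~\ref{l:GP} then shows that any given $j\ge k_0$ vertices of height $r_0$ are all low with $\pi$-probability at most $e^{-j}d^{-2Lj}$.

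Let $j=2^i$ be the least power of two with $j\ge k_0$, and put $r_1=r_0+iL$. Starting from a low vertex of height $r_1$, repeatedly choose two low descendants $L$ levels down. This produces $j$ low vertices of height $r_0$, and there are at most $d^{2Lj}$ possible outcomes. So a given vertex of height $r_1$ is low with probability at most $e^{-k_0}$. If none is low, then no higher vertex is low. A union bound over vertices and edges finishes the proof.
\end{proof}

Choose $r_2=O(\log\log n)$ such that $r_2\ge r_1$, $k_0\theta^{r_2-1}\log(1+w)\le\varepsilon$, and $\bar h_j\le h_*+2\varepsilon$ for all $j\ge r_2$. Define
\[
\Gamma=3d(d-1)^R,\qquad \zeta=\Big(\frac{\gamma}{d-1}\Big)^{R-r_2}\log(1+w).
\]
Each ball $B_e$ has at most $\Gamma$ vertices, and each vertex lies in at most $\Gamma$ of these balls. Since $\zeta\Gamma=O((d-1)^{r_2}\gamma^{R-r_2})$, we can fix $R=O(\log\log n)$ so that
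\begin{equation}\label{eq:R}
\zeta\Gamma k_0^4\le1.
\end{equation}
Let $W_e$ be the set of leaves whose outer cluster has more than $k_0$ vertices. We call $A$ \emph{good at $e$} if:
\begin{enumerate}[(G\arabic*)]
\item the leaves of $W_e$ lie in a single outer cluster; \label{g:one}
\item $|\Lambda_e\setminus W_e|\le k_0$; \label{g:few}
\item for every set of leaves $W\supseteq W_e$, all messages $h_v(W)$ at heights at least $r_2$ lie in $[h_*-2\varepsilon,h_*+2\varepsilon]$. \label{g:msg}
\end{enumerate}
This depends only on the edges outside $B_e$. We call $A$ \emph{good} if it is good at every edge.

\begin{lemma}\label{l:good}
We have $\pi[A\text{ is not good}]\le e^{-\Omega(k_0)}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{l:surplus}(a), Lemmas~\ref{l:gap} and~\ref{l:merge} apply to $\pi$ with $T=\varnothing$. Choose the exponent in $k=\log^an$ so large that $k^c\ge\Gamma\log(1+w)+k_0$. Fix $e$. By \eqref{eq:energy} and Lemma~\ref{l:merge}, the probability that there are two big outer clusters is at most $(1+w)^\Gamma e^{-k^c}\le e^{-k_0}$.

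Call an outer cluster \emph{intermediate} if it contains a leaf and has order in $[\ell,k)$. If it contains $j$ leaves, then it has at least $j\ell$ vertices, because for $j\ge2$ all these leaves are long. Closing the edge of $B_e$ at each of its leaves turns it into a cluster of the whole configuration. We sum over the set of all leaves in intermediate clusters, and use \eqref{eq:energy} and Lemma~\ref{l:gap}. The probability that the intermediate clusters have total order greater than $k_0$ is at most
\[
\sum_{j\ge1}\Gamma^j(1+w)^jKe^{-\kappa(j\ell+k_0)/8}\le Ke^{-\kappa k_0/8},
\]
since $\log\Gamma=o(\ell)$. Outside these two events, \ref{g:one} and \ref{g:few} hold.

The lower bound in \ref{g:msg} follows from Lemma~\ref{l:messages}, \ref{g:few} and \eqref{eq:oneleaf}. The upper bound follows by wiring all leaves. Finally, take a union bound over $e$.
\end{proof}

By Lemma~\ref{l:local}, there is $t_0=\log^{O(1)}n$ such that the dynamics on $B_e$, with any one set of leaves wired, is within distance $\zeta$ of equilibrium at time $t_0$. Start the dynamics on $G$ from $A$ and allow updates only in $B_e$. Let $P_e(A)$ be the probability that $e$ is open at time $t_0$.

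\begin{lemma}\label{l:contract}
If $A$ is good and $A\subseteq A'\subseteq E$, then $\sum_{e\in E}\big(P_e(A')-P_e(A)\big)\le|A'\setminus A|/2$.
\end{lemma}
\begin{proof}
Put $D=A'\setminus A$. The sets $W_e$ and $\Lambda_e$ refer to $A$. Let $Q_e$ be the set of leaves outside $W_e$ whose outer cluster in $A$ meets $V(D)$, and put $n_e=|Q_e|+|D\cap E(B_e)|$. A leaf outside $W_e\cup Q_e$ has the same outer cluster in both configurations. If $n_e=0$, then by \ref{g:one} they induce the same wiring. They also agree on $B_e$, so $P_e(A')=P_e(A)$.

In general, $A$ wires at least the set $W_e$, while $A'$ leaves every leaf outside $W_e\cup Q_e\cup\Lambda_e$ unwired. By \ref{g:few}, these two sets differ in at most $n_e+k_0$ leaves. Add those leaves one at a time. By \ref{g:msg}, \eqref{eq:gamma} and \eqref{eq:oneleaf}, each addition changes the message at an endpoint of $e$ by at most $\zeta$. It therefore changes the equilibrium probability that $e$ is open by at most $\zeta$. Monotonicity of the dynamics and the choice of $t_0$ give $P_e(A')-P_e(A)\le\zeta(n_e+k_0+2)$. So in all cases
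\begin{equation}\label{eq:Pe}
P_e(A')-P_e(A)\le\zeta(k_0+3)n_e.
\end{equation}

It remains to bound $\sum_en_e$. For $u\in V(D)$, choose a connected open subgraph $G_u$ of $A$ that contains $u$ and has $k_0+1$ vertices. If the cluster of $u$ is smaller than this, let $G_u$ be the whole cluster. If the outer cluster of $u$ contains a leaf of $B_e$ and has at most $k_0$ vertices, then $B_e$ must meet $G_u$. This happens for at most $(k_0+1)\Gamma$ edges $e$, and each time that cluster contributes at most $k_0$ leaves to $Q_e$. Hence
\[
\sum_en_e\le\big(2k_0(k_0+1)+1\big)\Gamma|D|.
\]
Together with \eqref{eq:Pe} and \eqref{eq:R}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Couple $X_t$ with a stationary copy $Y_t$ so that $Y_t\subseteq X_t$ for all $t$, and put
\[
\psi(t)=\E|X_t\setminus Y_t|=\sum_e\big(\Prob[e\in X_t]-\pi[e\in A]\big).
\]
Fix $e$, and censor all updates outside $B_e$ during $(t,t+t_0]$. Applying Lemma~\ref{l:censor} conditionally on the update times gives $\Prob[e\in X_{t+t_0}]\le\E P_e(X_t)$. The censored dynamics preserves $\pi$, so $\pi[e\in A]=\E P_e(Y_t)$. Summing over $e$ and using Lemmas~\ref{l:good} and~\ref{l:contract}, we get
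\[
\psi(t+t_0)\le\tfrac12\psi(t)+|E|e^{-\Omega(k_0)}.
\]
Since $\psi(0)\le|E|$, iteration gives $\psi(k_0t_0)\le e^{-\Omega(k_0)}\le n^{-\log n}$. The total variation distance from $\pi$ at time $t$ is at most $\Prob[X_t\ne Y_t]\le\psi(t)$, and it is non-increasing in $t$. As $k_0t_0=\log^{O(1)}n$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:comp}]
By Lemmas~\ref{l:surplus}, \ref{l:gap} and~\ref{l:merge}, with probability $1-o(1)$ no cluster has order in $[8\kappa^{-1}\log n,k)$ and at most one cluster is big. For a small constant $\eta>0$, Lemma~\ref{l:gap} also bounds the probability that at most $\eta n$ vertices lie in big clusters by
\[
\sum_{i\le\eta n}\binom niKe^{-\kappa(1-\eta)n/4}=o(1).
\]
So with probability $1-o(1)$ there is one cluster of linear order, and all others have order $O(\log n)$.

Let $\xi_v$ indicate that the cluster of $v$ has more than $k_0$ vertices, and put $\Xi=\sum_v\xi_v$. It remains to show that $\Xi/n\to y$ in probability. Fix $v$ and an edge $e$ containing it. Condition on a configuration outside $B_e$ that is good at $e$. The induced wiring lies between that of $W_e$ and that of $W_e\cup\Lambda_e$. By \ref{g:msg} and \eqref{eq:gamma}, for both sets the messages at the endpoints of $e$ are $h_*+o(1)$. Since $\phi(h_*+F(h_*))=y$, the vertex $v$ is joined inside $B_e$ to $W_e$ with probability at least $y-o(1)$, and to $W_e\cup\Lambda_e$ with probability at most $y+o(1)$.

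If $v$ is joined to $W_e$, then $\xi_v=1$. If it is not joined inside $B_e$ to $W_e\cup\Lambda_e$, then its cluster lies in $B_e(R+\ell)$. This ball has $o(n)$ vertices, because $B_e(R+\ell+\lfloor g/8\rfloor)$ is still a tree. In that case $\xi_v=0$, except on an event of probability $o(1)$. Together with Lemma~\ref{l:good}, this shows that, uniformly in $v$,
\[
\E\big|\E[\xi_v\mid A\setminus E(B_e)]-y\big|=o(1).
\]
In particular, $\E\Xi=(y+o(1))n$. Closing all edges of $B_e$ changes $\Xi$ by at most $\Gamma k_0=o(n)$. Thus $\E[\xi_v\Xi]=y\E\Xi+o(n)$. Summing over $v$ gives $\operatorname{Var}\Xi=o(n^2)$, and Chebyshev's inequality completes the proof.
\end{proof}

\section{Discussion}\label{s:discuss}
For every $q>2$, any positive edge expansion together with girth $C\log\log n$ makes the whole ordered phase easy to sample. Expansion enters the proof only in Lemma~\ref{l:merge}. The value of $p_c$ enters only through the sign of the field $H$, which is why the argument reaches the exact threshold.

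The critical point itself is not covered. There the field vanishes, so Step~2 of Lemma~\ref{l:compare} gives no bound, and the ordered and disordered phases can coexist (see \cite{DZ}). We expect that the dynamics from each extreme start still approaches the corresponding phase in polylogarithmic time.

Assumption \ref{p:girth} excludes a typical random regular graph, which has a few short cycles, and we make no new claim for that model. It would be natural to allow short cycles that are far apart, as in \cite{DK}. More ambitiously, does a sufficiently large constant girth suffice in Theorem~\ref{th:main}? Our contraction argument needs trees of radius of order $\log\log n$, so that all boundary conditions are good simultaneously. This radius is also responsible for the unspecified power of the logarithm. Can the time needed to reach total variation distance $1/4$ be reduced to the optimal $O(\log n)$ under the present assumptions?

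\begin{thebibliography}{99}
\small
\bibitem{AKS} M. Ajtai, J. Koml\'os and E. Szemer\'edi. Largest random component of a $k$-cube. \emph{Combinatorica} 2, 1982.
\bibitem{AHL} N. Alon, S. Hoory and N. Linial. The Moore bound for irregular graphs. \emph{Graphs Combin.} 18, 2002.
\bibitem{BDS} A. Basak, A. Dembo and A. Sly. Potts and random cluster measures on locally regular-tree-like graphs. arXiv preprint, 2023.
\bibitem{BBC} F. Bencs, M. Borb\'enyi and P. Csikv\'ari. Random cluster model on regular graphs. \emph{Comm. Math. Phys.} 399, 2023.
\bibitem{BG21} A. Blanca and R. Gheissari. Random-cluster dynamics on random regular graphs in tree uniqueness. \emph{Comm. Math. Phys.} 386, 2021.
\bibitem{BG24} A. Blanca and R. Gheissari. On the tractability of sampling from the Potts model at low temperatures via random-cluster dynamics. arXiv:2304.03182.
\bibitem{BGPZ} A. Blanca, R. Gheissari, H. Park and X. Zhang. Uniqueness and mixing in the low-temperature random-cluster model on trees and random graphs. arXiv:2604.20693.
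\bibitem{CH} V. H. Can and R. van der Hofstad. Random cluster models on random graphs. arXiv:2503.17636.
\bibitem{Car} C. Carlson, E. Davies, N. Fraiman, A. Kolla, A. Potukuchi and C. Yap. Algorithms for the ferromagnetic Potts model on expanders. \emph{Proc. FOCS}, 2022.
\bibitem{COG} A. Coja-Oghlan, A. Galanis, L. A. Goldberg, J. B. Ravelomanana, D. \v{S}tefankovi\v{c} and E. Vigoda. Metastability of the Potts ferromagnet on random regular graphs. \emph{Comm. Math. Phys.} 401, 2023.
\bibitem{DK} S. Diskin and M. Krivelevich. Components, large and small, are as they should be II: supercritical percolation on regular graphs of constant degree. arXiv preprint, 2024.
\bibitem{DZ} H. Du and Y. Zhou. Characterizing the limiting critical Potts measures on locally regular-tree-like expander graphs. arXiv:2505.24283.
\bibitem{FV} S. Friedli and Y. Velenik. \emph{Statistical Mechanics of Lattice Systems}. Cambridge University Press, 2017.
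\bibitem{GGS} A. Galanis, L. A. Goldberg and P. Smolarova. Planting and MCMC sampling from the Potts model. arXiv:2410.14409.
\bibitem{GaS} A. Galanis and D. \v{S}tefankovi\v{c}. Low-temperature sampling via equilibrium disagreements. arXiv:2611.08416.
\bibitem{GSVY} A. Galanis, D. \v{S}tefankovi\v{c}, E. Vigoda and L. Yang. Ferromagnetic Potts model: refined \#BIS-hardness and related results. \emph{SIAM J. Comput.} 45, 2016.
\bibitem{GeS} Q. Ge and D. \v{S}tefankovi\v{c}. A graph polynomial for independent sets of bipartite graphs. \emph{Combin. Probab. Comput.} 21, 2012.
\bibitem{GhS} R. Gheissari and A. Sinclair. Low-temperature Ising dynamics with random initializations. arXiv:2106.11296.
\bibitem{Gri} G. Grimmett. \emph{The Random-Cluster Model}. Springer, 2006.
\bibitem{GP} G. Grimmett and M. Piza. Decay of correlations in random-cluster models. \emph{Comm. Math. Phys.} 189, 1997.
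\bibitem{HJP} T. Helmuth, M. Jenssen and W. Perkins. Finite-size scaling, phase coexistence, and algorithms for the random cluster model on random graphs. arXiv:2006.11580.
\bibitem{HLT} J. Holm, K. de Lichtenberg and M. Thorup. Poly-logarithmic deterministic fully-dynamic algorithms for connectivity, minimum spanning tree, 2-edge, and biconnectivity. \emph{J. ACM} 48, 2001.
\bibitem{JKP} M. Jenssen, P. Keevash and W. Perkins. Algorithms for \#BIS-hard problems on expander graphs. \emph{SIAM J. Comput.} 49, 2020.
\bibitem{KLS} M. Krivelevich, E. Lubetzky and B. Sudakov. Asymptotics in percolation on high-girth expanders. \emph{Random Structures Algorithms} 56, 2020.
\bibitem{LP} D. A. Levin and Y. Peres. \emph{Markov Chains and Mixing Times}, second edition. AMS, 2017.
\bibitem{Li} Z. Li. Near linear mixing of random-cluster Glauber dynamics on random regular graphs. arXiv:2611.05794.
\bibitem{LPS} A. Lubotzky, R. Phillips and P. Sarnak. Ramanujan graphs. \emph{Combinatorica} 8, 1988.
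\bibitem{Mor} M. Morgenstern. Existence and explicit constructions of $q+1$ regular Ramanujan graphs for every prime power $q$. \emph{J. Combin. Theory Ser. B} 62, 1994.
\bibitem{MS} E. Mossel and A. Sly. Exact thresholds for Ising--Gibbs samplers on general graphs. \emph{Ann. Probab.} 41, 2013.
\bibitem{Nar} I. Narang. The C-3PO framework: algorithms for \#BIS-hard problems on graphs with low threshold rank or high girth. arXiv:2610.42011.
\bibitem{PW} Y. Peres and P. Winkler. Can extra updates delay mixing? \emph{Comm. Math. Phys.} 323, 2013.
\end{thebibliography}
\end{document}
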